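# An elementary proof of the Ax–Lindemann theorem for mixed Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gao's Ax–Lindemann theorem for all mixed Shimura varieties. It uses no o-minimality, no differential Galois theory, no Riemann–Hilbert correspondence, and no theory of admissible variations of mixed Hodge structure. Beyond the construction of the varieties, the deepest input is the Koecher principle of Baily and Borel. The pure, abelian and toric cases are not assumed.

## 1. Introduction

Let $S=\Gamma\backslash X$ be a connected mixed Shimura variety, with uniformization $u:X\to S$. The space $X$ is open in an algebraic variety $\check X$.

A closed irreducible analytic subset $Z\subset X$ is *algebraic* if its Zariski closure $Z^{\rm Zar}\subset\check X$ has the same dimension as $Z$. Equivalently, $Z$ is an irreducible component of $Z^{\rm Zar}\cap X$.

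A subvariety of $S$ is *weakly special* if it is an irreducible component of $[i]([\varphi]^{-1}(s))$, for Shimura morphisms $\bar S_0\xleftarrow{[\varphi]}S_0\xrightarrow{[i]}S$ and a point $s\in \bar S_0$.

**Theorem** (Gao [Gao, Theorem 1.2]). *Let $Y_0\subset S$ be a closed irreducible subvariety. Let $Z$ be maximal among the irreducible algebraic subsets of $X$ contained in $u^{-1}(Y_0)$. Then $u(Z)$ is weakly special.*

### Known proofs

Ax [Ax] treated semi-abelian varieties. After work of Pila, Ullmo–Yafaev and Pila–Tsimerman, the pure case was proved by Klingler, Ullmo and Yafaev [KUY]. Gao's proof uses their work, definability of $u$ on a fundamental set, Pila–Wilkie counting in families, and André's normality theorem [An].

The theorem also follows from the mixed Ax–Schanuel theorem of Chiu and of Gao–Klingler [GK]. The simplest route I know goes through the theorem of Blázquez-Sanz, Casale, Freitag and Nagloo on flat principal bundles [BCFN, Theorem A], as applied in [Ch], [BT] and [BU]. That route removes point counting, but it needs the inputs in the middle column below.

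| Step | Differential route | This paper |
|---|---|---|
| The differential equations of $u$ are algebraic | Admissibility [Wi], then Riemann–Hilbert or definable Chow and GAGA | Koecher's principle (Lemma 3) |
| Transcendence | Ax–Schanuel for connections with sparse differential Galois group | Two families of tangent vector fields (Lemma 2) |
| Monodromy orbits are weakly special | André's theorem, via the fixed part theorem for admissible mixed variations | Liouville's theorem on curves and a dimension count (Lemma 1, §7) |

### What is new

The statement is Gao's. The contribution is a proof that needs nothing in the middle column, with each replacement proved in full. Two observations make this possible.

1. To prove that the Zariski closure of $u(Z)$ is bi-algebraic, one only needs to understand the *reductive quotient* of its monodromy group. The mixed normality statement then follows from a dimension count. It does not have to be known in advance.
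2. After restriction of scalars from $\mathbb Q(\sqrt2)$, the relevant Baily–Borel boundary has codimension at least two. The differential equations are then algebraic automatically, with no study of degenerations.

Several ideas are borrowed. Lemma 2 is a product form of the tangency argument of [Ax] and [BCFN], and the use of derived Lie algebras in §6 is the idea behind sparseness in [BCFN] and [Ch]. Jets are used as in [MPT]. Lemma 1(a) is classical (Deligne; see [An], [Mo]), and its proof adapts the plurisubharmonicity argument of Griffiths and Schmid [Sc]. Lemma 1(b) is close to arguments in [UY] and [Gao, §§7–8]. Algebraizing automorphic objects by Koecher's principle is classical, as is enlarging a Shimura datum by a totally real field (compare [Mi]).

The differential route proves more, namely Ax–Schanuel for all admissible variations. No such generality is claimed here.

## 2. Notation and standard facts

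A connected mixed Shimura datum $(P,X)$ consists of a connected $\mathbb Q$-group $P$ with unipotent radical $W$, a subgroup $U\subset W$ normal in $P$, and a $P(\mathbb R)^+U(\mathbb C)$-conjugacy class $X$ of homomorphisms $h_x:\mathbb S_{\mathbb C}\to P_{\mathbb C}$. Here $\mathbb S$ is the Deligne torus.

Put $V=W/U$ and $G=P/W$. Write $\pi$ both for $P\to G$ and for the projection $X\to X_G$ to the Hermitian symmetric domain of $G$. The axioms are as follows.

* **(A1)** Modulo $U$, the map $h_x$ is defined over $\mathbb R$. It gives $\operatorname{Lie}P$ a mixed Hodge structure with weight-graded pieces $\operatorname{Lie}G$, $V$, $U$. Their types lie in $\{(-1,1),(0,0),(1,-1)\}$, $\{(-1,0),(0,-1)\}$, $\{(-1,-1)\}$ respectively.
* **(A2)** Conjugation by $h_x(i)$ induces a Cartan involution of $G^{\rm ad}_{\mathbb R}$, and $G^{\rm ad}$ has no compact $\mathbb Q$-factor.
* **(A3)** The connected centre of $G$ is isogenous to the product of a split and a compact $\mathbb Q$-torus.

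Gothic letters denote complex Lie algebras, and $F^\bullet$ denotes the Hodge filtration. We use the following facts.

* **(F1)** [Pi, Chapters 1–2] The variety $\check X$ is homogeneous under $P(\mathbb C)$, and the stabilizer of $x$ has Lie algebra $F^0\mathfrak p$. The bigrading of $\mathfrak p$ by $h_x$ is Deligne's functorial bigrading. The group $W(\mathbb R)U(\mathbb C)$ acts simply transitively on the fibres of $X\to X_G$. A datum has a quotient by any normal $\mathbb Q$-subgroup.
* **(F2)** [Pi, Chapter 3 and 9.24] Mixed Shimura varieties are quasi-projective, and Shimura morphisms are algebraic. If $\Gamma$ is neat, then $\Gamma\subset P^{\rm der}$ and the uniformizations are coverings. Dividing by $U$ and $W$ then gives a tower $S\to A\to B$. The map $A\to B$ is smooth and projective, and its fibres are abelian varieties uniformized by $V(\mathbb R)$. The map $S\to A$ is an algebraic torsor under the torus $(\Gamma\cap U)\backslash U(\mathbb C)$.
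* **(F3)** Koecher's principle [BB, §10]. Let $B$ be an arithmetic quotient of the Hermitian symmetric domain of a semisimple $\mathbb Q$-group with no $\mathbb Q$-simple factor of dimension 3. Then the boundary of the normal projective Baily–Borel compactification has codimension at least 2. Hence every meromorphic function on $B$ is rational.
* **(F4)** [Ko, 2.10] For a dominant morphism of smooth irreducible varieties, the image of the induced map on fundamental groups has finite index.
* **(F5)** [Bo, §7] In the Lie algebra of a complex linear algebraic group, the following subalgebras are algebraic: the derived algebra of any subalgebra, any subalgebra of the Lie algebra of a unipotent subgroup, and any subalgebra generated by algebraic ones.

**Setup.** We may shrink $\Gamma$, so assume it is neat. We return to the original level at the end. Let $Y\subset S$ be the Zariski closure of $u(Z)$. Let $\tilde Y$ be the irreducible component of $u^{-1}(Y)$ containing $Z$. It is unique, because $u(Z)$ meets $Y^{\rm sm}$.

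Let $\Gamma_Y\subset\Gamma$ be the stabilizer of $\tilde Y$. Then $\tilde Y^\circ=\tilde Y\cap u^{-1}(Y^{\rm sm})$ is a connected covering of $Y^{\rm sm}$ with group $\Gamma_Y$.

Let $N\subset P$ be the Zariski closure of $\Gamma_Y$. It is a $\mathbb Q$-group, and it is connected because $\Gamma$ is neat. Put
$$G_N=\pi(N),\qquad U_N=N\cap U,\qquad V_N=(N\cap W)/U_N\subset V.$$
Shrinking $\Gamma$ further changes neither $\tilde Y$ nor $N$.

We shall prove that $\tilde Y$ is algebraic (§6), so that $Z=\tilde Y$, and then that $Y$ is weakly special (§7).

## 3. Liouville's theorem and monodromy

**Lemma 1.**

(a) *The group $G_N$ is semisimple, and $\pi(\tilde Y)$ lies in a single orbit $X_N$ of $G_N(\mathbb R)^+$. For $b\in X_N$, the homomorphism $h_b$ normalizes $G_N$. Thus $X_N$ is the symmetric space of $G_N$, and it is a Hermitian subdomain of $X_G$ of dimension $\dim\mathfrak g_N/F^0\mathfrak g_N$.*

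(b) *We have $\dim Y\le d$, where*
$$d:=\dim X_N+\tfrac12\dim V_N+\dim U_N .$$

*Proof.* (a) By Chevalley's theorem, $G_N$ is the stabilizer in $G$ of a line $\mathbb Qm$ in a rational representation $M$. The group $\Gamma_Y$ preserves a lattice in $M$, so it acts on this line by $\pm1$. Since its Zariski closure is connected, $G_N$ is exactly the stabilizer of the vector $m$.

For $b\in X_G$, identify $T_bX_G$ with the $(-1)$-eigenspace of the Cartan involution $\operatorname{Ad}h_b(i)$ on $\operatorname{Lie}G^{\rm der}(\mathbb R)$. Choose Euclidean norms $|\cdot|_b$ on $M_{\mathbb R}$ for which this eigenspace acts by symmetric operators. Choose them so that $|gv|_{gb}=|v|_b$ for all $g\in G^{\rm der}(\mathbb R)$ preserving $X_G$.

Put $\psi(b)=|m|_b^2$. For $\xi\in T_bX_G$, decompose $m=\sum m_\lambda$ into eigenvectors of $\xi$. Along the geodesic in direction $\xi$,
$$\psi(e^{s\xi}b)=\sum_\lambda e^{-2\lambda s}|m_\lambda|_b^2 .$$
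So $\log\psi$ is convex and Lipschitz, and $\operatorname{Hess}\psi(\xi,\xi)=4|\xi m|_b^2$.

On a Kähler manifold with complex structure $I$, the Levi form is a positive multiple of $\operatorname{Hess}(\xi,\xi)+\operatorname{Hess}(I\xi,I\xi)$. Therefore $\log\psi\circ\pi$ descends to a plurisubharmonic function $\phi$ on $Y^{\rm sm}$.

Restrict $\phi$ to a smooth algebraic curve in $Y^{\rm sm}$, and let $t$ be a coordinate at a puncture. By the Schwarz lemma for $X_G$, the function $\phi$ is Lipschitz for the hyperbolic metric of the punctured disc. Hence $\phi=O(\log\log|t|^{-1})$. The maximum principle for $\phi+\varepsilon\log|t|$, with $\varepsilon\to0$, shows that $\phi$ is bounded above near the puncture. A subharmonic function that is bounded above on an algebraic curve is constant. So $\phi$ is constant on every curve, and hence on $Y^{\rm sm}$.

The Levi form of $\psi\circ\pi$ therefore vanishes on $\tilde Y^\circ$. This gives
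$$\xi m=0\qquad\text{for all }x\in\tilde Y^\circ\text{ and }\xi\in d\pi(T_x\tilde Y^\circ).\tag{1}$$
These $\xi$ lie in $\operatorname{Lie}G_N(\mathbb R)$. Integrating along paths, we see that $\pi(\tilde Y^\circ)$ lies in one orbit $X_N$ of $G_N(\mathbb R)^+$.

Fix $c\in\mathbb S(\mathbb R)$, and write $b=\pi(x)$. The derivative of $b\mapsto h_b(c)m$ in a direction $\xi$ as in (1) is
$$h_b(c)\big(\operatorname{Ad}(h_b(c))^{-1}\xi-\xi\big)m .$$
The operator $\operatorname{Ad}h_b(c)$ acts on $T_bX_G$ by a complex scalar, and $d\pi(T_x\tilde Y^\circ)$ is a complex subspace. So this derivative is zero by (1), and $h_b(c)m$ is independent of $x\in\tilde Y^\circ$. For $\gamma\in\Gamma_Y$ we get
$$\gamma h_b(c)m=h_{\gamma b}(c)\gamma m=h_b(c)m .$$
Thus $G_N$ fixes $h_b(c)m$, which means that $h_b(c)$ normalizes $G_N$. This then holds for all $b\in X_N$.

In particular $G_N\subset G^{\rm der}$ is stable under a Cartan involution. So it is reductive, and $X_N$ is closed and totally geodesic. It follows that $\pi(\tilde Y)\subset X_N$.

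The connected centre of $G_N$ is normalized, hence centralized, by the connected group $h_b(\mathbb S)$. So it is compact, and so is the isogenous $\mathbb Q$-torus $G_N/G_N^{\rm der}$. The image of $\Gamma_Y$ in this torus is discrete, hence finite. It is also Zariski dense, so the torus is trivial.

(b) By (a), the image of $Y$ in $B$ has dimension at most $\dim X_N$.

Let $C\subset Y^{\rm sm}$ be a smooth curve in a fibre of $S\to B$, with smooth completion $\bar C$. Its monodromy lies in $N\cap W$. Let $\lambda$ be a real linear form on $V(\mathbb R)$ vanishing on $V_N$. Then $d\lambda$ is the real part of a holomorphic 1-form on the corresponding fibre of $A$, and its pullback to $C$ is exact. The map from $C$ to this abelian variety extends to $\bar C$. The pullback of $d\lambda$ to $\bar C$ is exact and harmonic, hence zero.

So the image in $A$ of a fibre of $Y^{\rm sm}\to B$ has its generic tangent spaces inside $V_N(\mathbb R)$. Its complex dimension is at most $\frac12\dim V_N$.

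If $C$ lies in a fibre of $S\to A$, its monodromy lies in $U_N$. Let $\chi$ be a linear form on $U$ that is integral on $\Gamma\cap U$ and vanishes on $U_N$. The rational function $e^{2\pi i\chi}$ has a single-valued logarithm on $C$. So it has no zeros or poles on $\bar C$, and it is constant. Hence the fibres of $Y^{\rm sm}\to A$ have dimension at most $\dim U_N$.

Adding the three bounds proves (b). ∎

## 4. The tangency lemma

Let $L$ be a complex algebraic group and $\Lambda$ a discrete subgroup. For $\xi\in\mathfrak l$, the left-invariant vector field $g\mapsto g\xi$ descends to a field $\partial_\xi$ on $\Lambda\backslash L$. Let $E\subset\Lambda\backslash L$ be an open subset. Suppose that the complex manifold $E$ has an algebraic structure for which all the $\partial_\xi$ are algebraic.

Let $\Sigma\subset L$ be a smooth, irreducible, affine, locally closed subvariety. Let $\Sigma_0\subset\Sigma$ be a nonempty connected subset, open in the classical topology, whose image in $\Lambda\backslash L$ lies in $E$. Let $R\subset\Sigma\times E$ be the Zariski closure of the graph
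$$\Delta=\{(z,\Lambda z):z\in\Sigma_0\}.$$
Finally, consider the covering
$$q:\Sigma\times L\to\Sigma\times(\Lambda\backslash L),\qquad q(z,a)=(z,\Lambda az),$$
so that $\Delta=q(\Sigma_0\times\{1\})$.

**Lemma 2.** *There is a connected complex Lie subgroup $H\subset L$ such that every connected component of $\tilde R=q^{-1}(R^{\rm sm})$ is open in a set of the form $\Sigma\times aH$.*

*Proof.* Since $\Delta$ is a connected manifold, $R$ is irreducible and every nonempty open subset of $\Delta$ is Zariski dense in $R$. So an algebraic vector field that is tangent to $R$ along such a subset is tangent to $R$ everywhere.

Let $\eta$ be an algebraic vector field on $\Sigma$, and let $\xi\in\mathfrak l$. Under $q$, the fields $(\eta,0)$ and $(0,a\xi)$ become
$$\big(\eta(z),\ \partial_{z^{-1}\eta(z)}\big)\qquad\text{and}\qquad\big(0,\ \partial_{\operatorname{Ad}(z^{-1})\xi}\big).$$
Both are algebraic on $\Sigma\times E$.

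The fields $(\eta,0)$ are tangent to $\Sigma_0\times\{1\}$, hence to $\tilde R$. They span $T\Sigma$. So near a point $(z_0,1)\in\tilde R$ with $z_0\in\Sigma_0$, the manifold $\tilde R$ is a product $\Sigma\times\Xi$. Put $\mathfrak h=T_1\Xi$.

For $\xi\in\mathfrak h$, the field $(0,a\xi)$ is tangent to $\tilde R$ along $\Sigma_0\times\{1\}$ near $z_0$, hence everywhere. By dimension,
$$T_{(z,a)}\tilde R=T_z\Sigma\oplus a\mathfrak h$$
at every point of $\tilde R$. Brackets of tangent fields are tangent, so $\mathfrak h$ is a Lie subalgebra. Take for $H$ the corresponding connected Lie subgroup. ∎

## 5. Algebraic frames

We now construct $L$, $\Lambda$ and $E$. Koecher's principle fails for modular curves, so we first double the datum.

For a $\mathbb Q$-group $K$, put $K^\#=\operatorname{Res}_{\mathbb Q(\sqrt2)/\mathbb Q}K_{\mathbb Q(\sqrt2)}$. Then $K^\#_{\mathbb R}=K_{\mathbb R}\times K_{\mathbb R}$, with $K$ embedded diagonally. Put
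$$P'=P\cdot(P^{\rm der})^\#\subset P^\# .$$
Any two $h_x$ agree modulo $P^{\rm der}\supset W$, so each pair $(h_x,h_y)$ factors through $P'_{\mathbb C}$. The pair $(P',X\times X)$ is a connected mixed Shimura datum. Indeed, (A1) and the Cartan condition are checked factor by factor. Every $\mathbb Q$-simple factor of $(G^{\rm ad})^\#$ contains a copy of one of $G^{\rm ad}$, so it is noncompact. Finally, $P'$ and $P$ have the same abelianization, which gives (A3).

Choose a neat level $\Gamma'$, and shrink $\Gamma$ so that $\Gamma\subset\Gamma'$. Let $u':X\times X\to S'$ be the uniformization and $S'\to A'\to B'$ the tower, with torus $T$. We identify $X$ with the diagonal of $X\times X$.

Choose a point $o\in Z$ at which $Z^{\rm Zar}$ is smooth. Put
$$P_1=\pi^{-1}(G_N)^\#,\qquad D=\pi^{-1}(X_N)\times\pi^{-1}(X_N),\qquad \Lambda=\Gamma'\cap P_1(\mathbb R)^+ .$$
By Lemma 1(a), $D$ contains $\tilde Y$. It lies in the orbit $\check D=P_1(\mathbb C)o\subset\check X\times\check X$ and has the same dimension, so it is open in $\check D$.

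Let $L$ be the quotient of $P_1(\mathbb C)$ that acts faithfully on $\check D$, and let $L_o$ be the stabilizer of $o$. Since $\Lambda$ acts freely and properly discontinuously on $D$, it embeds discretely in $L$. Define
$$E=\Lambda\backslash\{g\in L: go\in D\}.$$

**Lemma 3.** *The manifold $E$ has an algebraic structure for which the fields $\partial_\xi$ and the map $E\to S'$, $\Lambda g\mapsto u'(go)$, are algebraic.*

*Proof.* Put $B_1=\pi(\Lambda)\backslash(X_N\times X_N)$. This is an arithmetic quotient for the semisimple group $G_N^\#$, all of whose $\mathbb Q$-simple factors have even dimension. By (F3), every holomorphic map from $B_1$ to a quasi-projective variety is algebraic.

In particular $B_1\to B'$ is algebraic. Pulling back the tower of $S'$ gives an algebraic tower
$$S_1=\Lambda\backslash D\to A_1\to B_1$$
and a morphism $S_1\to S'$. Write $u_1:D\to S_1$ for the quotient map.

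Every holomorphic map from $A_1$ to a quasi-projective variety is also algebraic. To see this, embed $A_1$ in $B_1\times\mathbb P^n$ and the target in $\mathbb P^r$. The graph of the map is then a smooth proper holomorphic family, over $B_1$, of subvarieties of $\mathbb P^n\times\mathbb P^r$. It is classified by a holomorphic map from $B_1$ to a projective Hilbert scheme. That map is algebraic, so the graph is algebraic.

Let $\mathrm{Fr}_k$ be the variety of $k$-jets at $o$ of local biholomorphisms $(\check D,o)\to S_1$. It is an algebraic principal bundle over $S_1$ under the linear algebraic group $J_k$ of $k$-jets of automorphisms of the germ $(\check D,o)$. The kernels of $L_o\to J_k$ form a descending chain of algebraic groups with trivial intersection. So $L_o\subset J_k$ for large $k$. For such $k$, the map
$$j_k:E\to \mathrm{Fr}_k,\qquad \Lambda g\mapsto \text{the $k$-jet of }u_1\circ g\text{ at }o,$$
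embeds $E$ as a holomorphic principal $L_o$-subbundle.

The torus $T$ acts algebraically on $S_1$, hence on $\mathrm{Fr}_k$. It preserves $j_k(E)$, because its action lifts to that of $U^\#(\mathbb C)\subset P_1(\mathbb C)$ on $D$. So $j_k(E)$ is the preimage of a holomorphic section of
$$T\backslash \mathrm{Fr}_k/L_o\longrightarrow A_1 .$$
This is an algebraic bundle with fibre $J_k/L_o$. Its total space is quasi-projective, since $J_k/L_o$ embeds equivariantly in a projective space. The section is therefore algebraic, and $j_k(E)$ is an algebraic subvariety of $\mathrm{Fr}_k$. This gives $E$ an algebraic structure for which $E\to S_1$ is a morphism.

The truncation $j_{k+1}(E)\to j_k(E)$ is a biholomorphic morphism, hence an isomorphism of varieties. For any germ $f$, the derivative at $s=0$ of the $k$-jet of $f\circ e^{s\xi}$ depends algebraically on the $(k+1)$-jet of $f$. So $\partial_\xi$ is algebraic. ∎

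## 6. The set $\tilde Y$ is algebraic

Let $Y'$ be the Zariski closure of the image of $Y$ under the immersion $S\to S'$. Then $\dim Y'=\dim Y$, so $\tilde Y$ is an irreducible component of $u'^{-1}(Y')$.

The variety $\{z\in L:zo\in Z^{\rm Zar}\}$ is smooth at $1$. Let $\Sigma$ be a smooth irreducible affine neighbourhood of $1$ in it, and let $\Sigma_0$ be a small ball around $1$ in $\Sigma$. Then $\Sigma_0o$ is open in $Z$, so $u'(\Sigma_0o)$ is Zariski dense in $Y'$.

By Lemma 3 we may apply Lemma 2, obtaining $R$ and $H$. The morphism $R\to E\to S'$ maps $R$ dominantly to $Y'$. Let $R^\circ\subset R^{\rm sm}$ be a nonempty Zariski open subset on which it is a submersion to $Y'^{\rm sm}$.

Choose $z_0\in\Sigma_0$ with $q(z_0,1)\in R^\circ$. Let $\tilde R^\circ$ be the connected component of $q^{-1}(R^\circ)$ through $(z_0,1)$. By Lemma 2, it is open in $\Sigma\times H$. The map $R^\circ\to Y'^{\rm sm}$ lifts to
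$$\Phi(z,a)=azo .$$
Since $z_0o\in Z\subset \tilde Y$, it follows that
$$\Phi\text{ maps }\tilde R^\circ\text{ submersively onto an open subset of }\tilde Y.\tag{2}$$

**The group $H$ contains a subgroup of finite index in $\Gamma_Y$.** A loop in $R^\circ$ lifts to a path from $(z_0,1)$ to some $(z_0,\gamma)$, with $\gamma\in\Lambda\cap H$. Applying $\Phi$ shows that $\gamma$ is the monodromy of the image loop in $Y'^{\rm sm}$. By (F4), these elements $\gamma$ form a subgroup of finite index in the stabilizer of $\tilde Y$ in $\Gamma'$. That stabilizer contains $\Gamma_Y$.

**The group $H$ is algebraic.** Let $\mathfrak r\subset\mathfrak l$ be the Lie algebra of the image of the unipotent group $W^\#$. Let $\bar{\mathfrak h}$ be the image of $\mathfrak h$ in $\mathfrak l/\mathfrak r$.

The connected group $H$ preserves $\bar{\mathfrak h}$ and acts trivially on $\bar{\mathfrak h}/[\bar{\mathfrak h},\bar{\mathfrak h}]$. A subgroup of finite index in $\Gamma_Y$ is Zariski dense in $N$, so the same holds for $N$.

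But the $N$-module $\mathfrak l/\mathfrak r$ is a quotient of $\mathfrak g_N\oplus\mathfrak g_N$. Since $G_N$ is semisimple, this module has no nonzero trivial subquotient. Hence $\bar{\mathfrak h}=[\bar{\mathfrak h},\bar{\mathfrak h}]$, that is,
$$\mathfrak h=[\mathfrak h,\mathfrak h]+(\mathfrak h\cap\mathfrak r).$$
By (F5), $H$ is algebraic.

Now $\Phi:\Sigma\times H\to\check X\times\check X$ is a morphism from an irreducible variety. By (2), its generic rank is $\dim Y$, so the Zariski closure of its image has dimension $\dim Y$. That closure contains a nonempty open subset of $\tilde Y$, hence all of $\tilde Y$. Therefore $\tilde Y$ is algebraic.

## 7. The variety $Y$ is weakly special

The group $\Gamma_Y$ preserves $\tilde Y^{\rm Zar}$, so $N(\mathbb C)$ does too. Hence the connected group $N^+=N(\mathbb R)^+U_N(\mathbb C)$ preserves the component $\tilde Y$ of $\tilde Y^{\rm Zar}\cap X$.

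**Step 1: the dimension count.** Fix $x\in\tilde Y$. Put $b=\pi(x)$ and $F^p\mathfrak n=\mathfrak n\cap F^p\mathfrak p$. Consider the natural maps
$$\alpha:F^0\mathfrak n\to F^0\mathfrak g_N,\qquad \beta:\ker\alpha\to V_{N,\mathbb C}\cap F^0V_{\mathbb C}.$$
The map $\beta$ is injective, because $F^0\mathfrak u=0$. Its target meets its complex conjugate in $0$, so it has dimension at most $\frac12\dim V_N$. Together with §6 and Lemma 1, this gives
$$d\le\dim\mathfrak n/F^0\mathfrak n=\dim N(\mathbb C)x\le\dim\tilde Y^{\rm Zar}=\dim Y\le d .$$
So equality holds throughout. In particular, $\alpha$ and $\beta$ are surjective and $V_N$ is a Hodge substructure of $V$.

The orbit $N^+x$ maps onto $X_N$, and $(N\cap W)(\mathbb R)U_N(\mathbb C)$ acts freely on the fibres. So this orbit has real dimension at least $2d$. It is therefore open in $N(\mathbb C)x$, which is open in $\tilde Y^{\rm Zar}$. This holds for every $x$ in the connected set $\tilde Y$, so
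$$\tilde Y=N^+x .$$

**Step 2: $h_x$ normalizes $N$.** We first show that $F^1\mathfrak n\to F^1\mathfrak g_N$ is surjective.

Let $\mu\in\mathfrak g$ be the element, given by $h_b$, that acts by $p$ on vectors of type $(p,q)$. Since $\mathfrak g_N$ is semisimple, the derivation $\operatorname{ad}\mu$ of $\mathfrak g_N$ equals $\operatorname{ad}e$ for some $e\in\mathfrak g_N$. Then $[\mu,e]=0$, so $e\in F^0\mathfrak g_N$. Also $\mu-e$ commutes with $\mathfrak g_N$.

Each generalized eigenspace of $\mu-e$ in $V_{\mathbb C}$ is a $\mathfrak g_N$-module, so $e$ has trace zero on it. The eigenvalues of $e$ on it differ by at most 1, since those of $\mu$ lie in $\{0,-1\}$. So $1$ is not an eigenvalue of $e$ on $V_{\mathbb C}$.

Use $\alpha$ to lift $e$ to $\tilde e\in F^0\mathfrak n$. Let $\Theta$ be the generalized 1-eigenspace of $\operatorname{ad}\tilde e$ on $F^0\mathfrak p$. The kernel of $F^0\mathfrak p\to\mathfrak g$ embeds equivariantly in $V_{\mathbb C}$, so $\Theta\to\mathfrak g$ is injective.

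Let $\xi\in F^1\mathfrak g_N$, so that $[e,\xi]=\xi$. It has a lift in $F^0\mathfrak n$, by the surjectivity of $\alpha$, and it has a lift in $F^1\mathfrak p$. Both spaces are stable under $\operatorname{ad}\tilde e$, so both lifts can be chosen in $\Theta$. They then coincide, and give a lift in $F^1\mathfrak n$.

By this and Step 1, the weight-graded pieces $\operatorname{Lie}G_N$, $V_N$, $U_N$ of $\operatorname{Lie}N$ are Hodge substructures, and $F^\bullet\mathfrak n$ induces their Hodge filtrations. So $\operatorname{Lie}N$ is a mixed Hodge substructure of $\operatorname{Lie}P$. By (F1), $\mathfrak n$ is stable under $\operatorname{Ad}h_x$. Since $N$ is connected, $h_x$ normalizes $N$.

**Step 3: the Shimura subdatum.** Let $\mathrm{MT}(x)$ be the smallest $\mathbb Q$-subgroup of $P$ through whose complexification $h_x$ factors. It normalizes $N$ by Step 2. Put
$$Q=\mathrm{MT}(x)\cdot N,\qquad X_Q=Q(\mathbb R)^+(Q\cap U)(\mathbb C)\,x .$$
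We check that $(Q,X_Q)$ is a connected mixed Shimura datum.

* The image of $Q$ in $G^{\rm ad}$ is stable under the Cartan involution given by $h_b(i)$. So $\pi(Q)$ is reductive and $Q\cap W$ is the unipotent radical of $Q$. Axiom (A1) and the Cartan condition are inherited from $P$.
* In a compact $\mathbb Q$-factor of $\pi(Q)^{\rm ad}$, the image of $h_b$ is trivial and the image of $\Gamma_Y$ is finite. So both $\mathrm{MT}(x)$ and $N$ map trivially to it, and there is no such factor.
* The connected centre of $\pi(Q)$ commutes with $h_b(i)$, so its image in $G^{\rm ad}$ is compact. The kernel lies in the centre of $G$. This gives (A3).

Let $i:(Q,X_Q)\to(P,X)$ be the inclusion and $\varphi:(Q,X_Q)\to(Q,X_Q)/N$ the quotient. The fibres of $\varphi$ have dimension $\dim\mathfrak n/F^0\mathfrak n=d$, and $\tilde Y=N^+x$ lies in one of them.

Choose compatible levels, and let $s$ be the image of $\varphi(x)$. Then $Y=u(\tilde Y)$ is a closed irreducible subvariety of dimension $d$ contained in $[i]([\varphi]^{-1}(s))$, which also has dimension $d$. So $Y$ is an irreducible component of that set, and $Y$ is weakly special.

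**End of the proof.** The image of $Y$ under the finite map to the original level is closed, irreducible and of dimension $d$. So it is weakly special by the same argument. This image is the Zariski closure of the image of $Z$, so it lies in $Y_0$.

Thus, at the original level, $Z\subset\tilde Y\subset u^{-1}(Y_0)$ and $u(\tilde Y)$ is weakly special. Since $\tilde Y$ is irreducible and algebraic, maximality gives $Z=\tilde Y$. Hence $u(Z)$ is weakly special. ∎
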